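\documentclass[notitlepage]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{opr}{Definition}
\newtheorem{thm}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\TrPic}{TrPic}
\DeclareMathOperator{\soc}{soc}
\newcommand{\h}{\mathrm{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Generators of the derived Picard group\\
of the Brauer star algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zvonareva's theorem on the generators of the
derived Picard group of a Brauer star algebra, for every multiplicity.
We show that spherical twists move any complex without negative
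self-extensions into two consecutive degrees, and we read the theorem
off the list of two-term complexes. The proof uses neither tilting
mutation nor any Brauer tree other than the star.
\end{abstract}

\section{Introduction}

The standard autoequivalences of the bounded derived category $D^b(A)$
of an algebra $A$ are those given by tensoring with a two-sided tilting
complex. Their isomorphism classes form the derived Picard group
$\TrPic(A)$. It contains the shift and the group $\Pic(A)$ of
invertible bimodules, and one would like to know what else is needed to
generate it.

For Brauer tree algebras the answer involves braid groups. In
multiplicity one Rouquier and Zimmermann \cite{RZ} found a braid group
action on $D^b(A)$, which is faithful by the work of Khovanov and Seidel
\cite{KS}. For the Brauer star of any multiplicity Schaps and
Zakay-Illouz \cite{SZ} found autoequivalences $H_i$ satisfying the
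affine braid relations, and left the question of generation open.
Zvonareva settled it in \cite{Zv}. Building on her theorem, Volkov and
Zvonareva computed the derived Picard groups of all selfinjective
Nakayama algebras \cite{VZ}, and Nordskova carried her method over to
type $D$ \cite{No}.

Let $A$ be the Brauer star algebra with $n>1$ edges and multiplicity
$t$, with indecomposable projective modules $P_i$,
$i\in\mathbb{Z}/n\mathbb{Z}$ (the notation is explained in section
\ref{dereq}). Let $H_i$ be any standard autoequivalence with
\begin{equation}\label{H}
H_i(P_j)\simeq
\begin{cases}
P_j, & j\neq i-1,\,i,\\
P_{i-1}, & j=i,\\
(P_i\xrightarrow{\beta}P_{i-1}\xrightarrow{\soc}P_{i-1}), & j=i-1,
\end{cases}
\end{equation}
the last complex lying in degrees $-2,-1,0$. Write $\cR$ for the
subgroup of $\TrPic(A)$ generated by $H_1,\dots,H_n$, the shift and
$\Pic(A)$. The main result of \cite{Zv} is the following.

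\medskip
\textbf{Theorem \ref{main}.} \emph{For $t>1$ the subgroup $\cR$ is the
whole of $\TrPic(A)$.}
\medskip

For $t=1$ one more family of generators is added in \cite{Zv}; this is
Theorem \ref{free} below. The proof in \cite{Zv} starts from Aihara's
theorem \cite{Ai} that any two basic tilting complexes over $A$ are
connected by mutations. It attaches a standard tilting complex to every
Brauer tree and computes, in six cases, how a mutation changes this
complex. We replace all of this by one statement, which holds for every
$t$.

\medskip
\textbf{Theorem \ref{red}.} \emph{Let $T\in D^b(A)$ satisfy
$\Hom(T[m],T)=0$ for all $m>0$. Then for some $F\in\cR$ the cohomology
of $F(T)$ lies in degrees $-1$ and $0$.}
\medskip

Its proof takes place over $A$ alone. One long exact sequence shows that
a suitable twist removes a summand of the highest cohomology of $T$
(Lemma~\ref{step}), and an induction over intervals of simple modules
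supplies enough such twists (Lemma~\ref{interval}). Apart from basic
derived Morita theory, the only result we quote is that spherical twists
are equivalences.

The idea of simplifying the cohomology of an object by twists is not
new: see Ishii and Uehara \cite{IU} and, in terms of stability
conditions, Bapat, Deopurkar and Licata \cite{BDL}. Closest to our
argument is that of Hara and Wemyss \cite{HW}. We take from them the
plan of shrinking the range of degrees of an object without negative
self-extensions, starting from the absence of maps from its highest
cohomology to its lowest. For silting-discrete algebras they do this by
changing the $t$-structure. Here it has to be done inside the given
group $\cR$, and this is what Lemmas \ref{step} and \ref{interval}
achieve.

\section{Preliminaries}

\subsection{Derived equivalences}\label{dereq}

We work with finite-dimensional left modules over an algebraically
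closed field $k$, and put $D=\Hom_k(-,k)$. Unadorned $\Hom$ is taken in
$D^b(A)$, and $\h^i$ denotes cohomology.

\begin{opr}
Let $n>1$ and $t\geq1$. Take the quiver with vertex set
$\mathbb{Z}/n\mathbb{Z}$ and arrows $\beta\colon i\to i-1$. The Brauer
star algebra $A$ of type $(n,t)$ is its path algebra modulo the paths of
length $nt+1$.
\end{opr}

This is a symmetric Nakayama algebra. We index the simple modules $S_i$
and their projective covers $P_i$ by integers, read modulo $n$. The
arrows give maps $\beta\colon P_i\to P_{i-1}$, and $\soc$ in \eqref{H}
is $\beta^{nt}$. The indecomposable modules are the uniserial modules
$$U(a,b),\qquad 0\leq b-a\leq nt,$$
with composition factors $S_a,S_{a+1},\dots,S_b$ from top to socle. The
non-zero submodules of $U(a,b)$ are the $U(c,b)$ and its non-zero
quotients are the $U(a,c)$, where $a\leq c\leq b$. We have
$P_a=U(a,a+nt)$.

Three standard facts will be used.
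\begin{enumerate}
\item[(F1)] If $F,G\in\TrPic(A)$ and $F(A)\simeq G(A)$ in $D^b(A)$, then
$G^{-1}F\in\Pic(A)$ \cite{RZ}.
\item[(F2)] Since $A$ is symmetric, $\Hom(E,X)\simeq D\Hom(X,E)$,
naturally in the perfect complex $E$ and in $X\in D^b(A)$ \cite{Ri2}.
\item[(F3)] If $X$ has cohomology in degrees $\leq s$ and $Y$ has
cohomology in degrees $\geq s$, then $\Hom(X,Y)=\Hom(\h^sX,\h^sY)$.
\end{enumerate}

The reflection $i\mapsto-i$ of the quiver identifies $A^{op}$ with $A$.
Hence $D$ gives a duality $X\mapsto X^*$ of $D^b(A)$, with
$U(a,b)^*\simeq U(-b,-a)$ and $P_a^*\simeq P_{-a}$.

\subsection{Spherical twists}

Call an indecomposable perfect complex $E$ \emph{spherical} if
$\dim\End(E)=2$ and $\Hom(E[m],E)=0$ for $m\neq0$. By (F2) such a
complex is a $0$-spherical object in the usual sense.

\begin{thm}\label{twist}
\emph{(Seidel, Thomas, \cite{ST}; see \cite{HKP} for a treatment which
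includes dimension $0$)} Let $E$ be spherical, and let $\Phi_E$ be the
functor of tensoring with the cone of the evaluation
$E\otimes_k\Hom_A(E,A)\to A$. Then $\Phi_E$ is an autoequivalence of
$D^b(A)$, and for every $X$ there are triangles
\begin{gather*}
\bigoplus_m\Hom(E[m],X)\otimes_kE[m]\xrightarrow{\ \mathrm{ev}\ }X
\xrightarrow{\ \eta_X\ }\Phi_E(X)\longrightarrow,\\
\Phi_E^{-1}(X)\longrightarrow X\xrightarrow{\ \mathrm{coev}\ }
\bigoplus_mD\Hom(X,E[m])\otimes_kE[m]\longrightarrow,
\end{gather*}
where $\eta$ is a natural transformation.
\end{thm}

An equivalence given by a complex of bimodules is standard \cite{Ri1},
so $\Phi_E\in\TrPic(A)$. The triangles show that
\begin{equation}\label{conj}
F\Phi_E(X)\simeq\Phi_{F(E)}F(X),\quad
\Phi_{E[1]}^{\pm1}(X)\simeq\Phi_E^{\pm1}(X),\quad
\Phi_E^{\pm1}(X)^*\simeq\Phi_{E^*}^{\mp1}(X^*)
\end{equation}
for $F\in\TrPic(A)$. For $0<b-a\leq nt$ let
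$$E_{a,b}=(P_b\xrightarrow{\beta^{b-a}}P_a),$$
placed in degrees $-1,0$. These complexes are the minimal projective
presentations of the indecomposable non-projective modules, so they are
indecomposable. We have
$$\h^0E_{a,b}=U(a,b-1),\qquad \h^{-1}E_{a,b}=U(a+1,b),\qquad
E_{a,b}^*\simeq E_{-b,-a}[-1].$$

\begin{lem}\label{basic}
Let $0<b-a<n$.

\emph{(a)} The complex $E_{a,b}$ is spherical. We denote its twist by
$\Phi_{a,b}$.

\emph{(b)} $\Phi_{a,b}\in\cR$.

\emph{(c)} If $a\leq c<d\leq b$, then $\Phi_{c,d}(U(a,b))\simeq U(a,b)$.
\end{lem}

\textbf{Proof.} (a) Put $E=E_{a,b}$. By (F2),
\begin{equation}\label{EP}
\Hom(E[m],P_j)\simeq D\Hom(P_j,\h^mE).
\end{equation}
So $\Hom(E[m],P_a)$ and $\Hom(E[m],P_b[1])$ are one-dimensional for
$m=0$ and zero otherwise. Now use the triangle
$P_a\to E\to P_b[1]\to$.

(b) Let $E=E_{a,a+1}$ and $\Phi=\Phi_E$. By \eqref{EP} the evaluation
maps for the indecomposable projective modules are
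$$0\to P_j\quad(j\not\equiv a,a+1),\qquad
E[-1]\xrightarrow{(\mathrm{id},0)}P_{a+1},\qquad
E\xrightarrow{(0,\soc)}P_a.$$
Their cones are the complexes \eqref{H} for $i=a+1$, so $\Phi\in\cR$ by
(F1).

Now let $b-a>1$. The same list shows that $\eta_{P_b}$ is invertible and
that $\eta_{P_{a+1}}$ is $\beta\colon P_{a+1}\to P_a$. By naturality
$\Phi$ takes $\beta^{b-a-1}\colon P_b\to P_{a+1}$ to
$\beta^{b-a}\colon P_b\to P_a$, so $\Phi(E_{a+1,b})\simeq E_{a,b}$. By
\eqref{conj} and (F1) we get
$\Phi_{a,b}\in\Phi\,\Phi_{a+1,b}\,\Phi^{-1}\Pic(A)$, and (b) follows by
induction on $b-a$.

(c) The map $\Hom(P_c,U(a,b))\to\Hom(P_d,U(a,b))$ induced by
$\beta^{d-c}$ is an isomorphism of one-dimensional spaces. Hence
$\Hom(E_{c,d}[m],U(a,b))=0$ for all $m$.\hfill$\Box$

\section{Twists and the derived Picard group}

Let $\cG\subseteq\cR$ be the subgroup generated by the shift and all the
$\Phi_{a,b}$. For $0\leq b-a<n$ let $\cG_{a,b}$ be the subgroup
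generated by the $\Phi_{c,d}$ with $a\leq c<d\leq b$. By Lemma
\ref{basic}(c),
\begin{equation}\label{inv}
\Hom(F(X),U(a,b))\simeq\Hom(X,U(a,b))\qquad
\text{for }F\in\cG_{a,b},\ X\in D^b(A).
\end{equation}

For $\ell\geq0$ let $\cC_\ell$ be the class of all $T\in D^b(A)$ which
have cohomology in degrees $-\ell,\dots,0$ and satisfy $\Hom(T[m],T)=0$
for all $m>0$. The duality $T\mapsto T^*[\ell]$ preserves $\cC_\ell$ and
exchanges the roles of $\h^0$ and $\h^{-\ell}$. By \eqref{conj} it takes
$\cG$-orbits to $\cG$-orbits and $\cG_{a,b}$-orbits to
$\cG_{-b,-a}$-orbits.

\begin{lem}\label{ends}
Let $\ell\geq2$ and $T\in\cC_\ell$. Then $\Hom(\h^0T,\h^{-\ell}T)=0$ and
$\Hom((\h^0T)[\ell-1],T)=0$.
\end{lem}

\textbf{Proof.} The triangle $\tau_{<0}T\to T\to\h^0T\to$ gives exact
sequences
$$\Hom((\tau_{<0}T)[m+1],T)\to\Hom((\h^0T)[m],T)\to\Hom(T[m],T).$$
For $m\geq\ell-1$ the left term vanishes by (F3), and the right term
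vanishes because $m>0$. Take $m=\ell$, using (F3) again, and
$m=\ell-1$.\hfill$\Box$

\subsection{The reduction to two degrees}

We first describe the effect of a single twist.

\begin{lem}\label{step}
Let $\ell\geq2$, $T\in\cC_\ell$ and $0<b-a<n$. Put $L=U(a,b-1)$ and
$K=U(a+1,b)$. Assume that
\begin{enumerate}
\item[\emph{(i)}] $L$ is a direct summand of $\h^0T$;
\item[\emph{(ii)}] $\Hom(\h^0T,K)=0$;
\item[\emph{(iii)}] $\Hom(S_i,\h^{-\ell}T)=0$ for $a<i<b$.
\end{enumerate}
Then $\Phi_{a,b}(T)\in\cC_\ell$, and $\h^0\Phi_{a,b}(T)$ is a quotient
of $(\h^0T)/L$.
\end{lem}

\textbf{Proof.} Write $E=E_{a,b}$, $T'=\Phi_{a,b}(T)$ and
$W_m=\Hom(E[m],T)$. Recall that $\h^0E=L$ and $\h^{-1}E=K$. For
$m\geq\ell$ we have $W_m=\Hom(L,\h^{-m}T)=0$ by (F3), (i) and Lemma
\ref{ends}. For $m<0$ we have $DW_m\simeq\Hom(\h^0T,\h^mE)=0$ by (F2),
(F3) and (ii). So there is a triangle
$$\bigoplus_{m=0}^{\ell-1}W_m\otimes E[m]\to T\to T'\to.$$
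It shows that $T'$ has cohomology in degrees $-\ell-1,\dots,0$, with
$$\h^0T'=\operatorname{Coker}(W_0\otimes L\to\h^0T),\qquad
\h^{-\ell-1}T'=\operatorname{Ker}(W_{\ell-1}\otimes K\to\h^{-\ell}T).$$

As $E$ consists of projective modules in degrees $-1,0$, we have
$\Hom(E,(\tau_{<0}T)[1])=0$. Hence the inclusion $L\to\h^0T$ is induced
by a map $E\to T$, and $\h^0T'$ is a quotient of $(\h^0T)/L$.

It remains to see that the kernel is zero. Otherwise it has a simple
submodule. Since $\soc K$ is one-dimensional, this submodule is
$f\otimes\soc K$ for some non-zero $f\colon E[\ell-1]\to T$. Thus
$\h^{-\ell}(f)\colon K\to\h^{-\ell}T$ kills $\soc K$. The composition
factors of its image are then among the $S_i$ with $a<i<b$, so
$\h^{-\ell}(f)=0$ by (iii). By (F3) and the triangle
$$K[\ell]\to E[\ell-1]\to L[\ell-1]\to$$
the map $f$ factors through $L[\ell-1]$. So $f=0$ by (i) and Lemma
\ref{ends}, a contradiction.\hfill$\Box$

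\medskip
Condition (iii) concerns the opposite end of the complex and a shorter
interval of simple modules. It can therefore be arranged by induction.

\begin{lem}\label{interval}
Let $\ell\geq2$, $T\in\cC_\ell$ and $0\leq b-a<n$.

\emph{(a)} If $\Hom(\h^0T,U(a,b))=0$, then the $\cG_{a,b}$-orbit of $T$
contains some $X\in\cC_\ell$ with $\Hom(\h^0X,S_i)=0$ for
$a\leq i\leq b$.

\emph{(b)} If $\Hom(U(a,b),\h^{-\ell}T)=0$, then the $\cG_{a,b}$-orbit
of $T$ contains some $X\in\cC_\ell$ with $\Hom(S_i,\h^{-\ell}X)=0$ for
$a\leq i\leq b$.
\end{lem}

\textbf{Proof.} We prove both statements by induction on $b-a$. For
$a=b$ take $X=T$. Let $a<b$. The two statements are exchanged by the
duality, so it is enough to prove (a).

Let $\cO$ be the intersection of the $\cG_{a,b}$-orbit of $T$ with
$\cC_\ell$. For $X\in\cO$ and a module $V$ we have
$\Hom(X,V)=\Hom(\h^0X,V)$. By \eqref{inv} this space is zero for
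$V=U(a,b)$, and hence for its submodules:
\begin{equation}\label{zero}
\Hom(\h^0X,U(d,b))=0\qquad\text{for }X\in\cO,\ a\leq d\leq b.
\end{equation}

\emph{Claim: If $X\in\cO$, $a\leq c<b$ and $\Hom(X,U(c,b-1))\neq0$, then
$\h^0X$ has a direct summand $U(d,b-1)$ with $c\leq d<b$.}

Indeed, some indecomposable summand of $\h^0X$ maps onto a submodule
$U(d,b-1)$ of $U(c,b-1)$. If the summand were longer than $U(d,b-1)$, it
would map onto $U(d,b)$, contrary to \eqref{zero}.

Choose $X\in\cO$ for which $\delta(X)=\dim\Hom(X,U(a,b-1))$ is minimal,
and suppose that $\delta(X)>0$. By the claim $\h^0X$ has a summand
$U(c,b-1)$ with $a\leq c<b$, and $\Hom(U(c,b-1),\h^{-\ell}X)=0$ by Lemma
\ref{ends}. Statement (b) for the pair $(c,b-1)$ gives $Y\in\cO$ in the
$\cG_{c,b-1}$-orbit of $X$ such that
\begin{equation}\label{socle}
\Hom(S_i,\h^{-\ell}Y)=0\qquad\text{for }c\leq i<b.
\end{equation}
Since $\cG_{c,b-1}\subseteq\cG_{a,b-1}$, formula \eqref{inv} gives both
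$\delta(Y)=\delta(X)$ and $\Hom(Y,U(c,b-1))\neq0$. By the claim $\h^0Y$
has a summand $L=U(d,b-1)$ with $c\leq d<b$. By \eqref{zero} and
\eqref{socle}, Lemma \ref{step} applies to $Y$ and the pair $(d,b)$.
Thus $Z=\Phi_{d,b}(Y)$ lies in $\cO$, and $\h^0Z$ is a quotient of
$(\h^0Y)/L$. The summand $L$ embeds in $U(a,b-1)$, so
$\delta(Z)<\delta(Y)=\delta(X)$, a contradiction.

Hence $\delta(X)=0$. Statement (a) for the pair $(a,b-1)$ now gives
$X'\in\cO$ with $\Hom(\h^0X',S_i)=0$ for $a\leq i<b$. For $i=b$ the same
holds by \eqref{zero}.\hfill$\Box$

\begin{thm}\label{red}
Let $T\in D^b(A)$ satisfy $\Hom(T[m],T)=0$ for all $m>0$. Then for some
$F\in\cR$ the cohomology of $F(T)$ lies in degrees $-1$ and $0$.
\end{thm}

\textbf{Proof.} Take the least $\ell$ such that the $\cG$-orbit of $T$
meets $\cC_\ell$. We may assume that $T\in\cC_\ell$. Suppose that
$\ell\geq2$. By minimality $\h^0T$ and $\h^{-\ell}T$ are non-zero. Among
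the indecomposable summands of these two modules choose one, $V$, of
maximal length. By the duality we may assume that $V$ is a summand of
$\h^{-\ell}T$. Let $\soc V=S_b$.

If $S_b$ were a composition factor of an indecomposable summand of
$\h^0T$, that summand would have a uniserial quotient with socle $S_b$.
Being no longer than $V$, this quotient would embed in $V$, contrary to
Lemma \ref{ends}. So $S_b$ is not a composition factor of $\h^0T$, and
$$\Hom(\h^0T,U(b-n+1,b))=0.$$
By Lemma \ref{interval}(a) the orbit of $T$ contains some $X\in\cC_\ell$
such that $\h^0X$ has none of the $n$ simple modules as a quotient. Then
$\h^0X=0$ and $X[-1]\in\cC_{\ell-1}$, contrary to the choice of
$\ell$.\hfill$\Box$

\subsection{Main result}

Two-term tilting complexes over $A$ are well understood (see for example
\cite{Ch}). We need only the list of their possible summands.

\begin{lem}\label{list}
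An indecomposable perfect complex in $\cC_1$ is isomorphic to $P_a$, to
$P_a[1]$, or to $E_{a,b}$ with $0<b-a<n$.
\end{lem}

\textbf{Proof.} Represent it by a bounded complex of projective modules
with radical differentials. Projective modules are injective, so the
first and the last non-zero terms both carry cohomology. Hence all terms
lie in degrees $-1,0$. Being indecomposable, the complex is either
$P_a[1]$ or the minimal projective presentation of an indecomposable
module, that is, $P_a$ or $E_{a,b}$. If $b-a\geq n$, the quotient
$U(a,b-n)$ of $\h^0E_{a,b}$ is isomorphic to the submodule $U(a+n,b)$ of
$\h^{-1}E_{a,b}$. Then $\Hom(E_{a,b}[1],E_{a,b})\neq0$ by (F3), so
$E_{a,b}\notin\cC_1$.\hfill$\Box$

\begin{thm}\label{main}
\emph{(Zvonareva, \cite{Zv})} For $t>1$ the subgroup $\cR$ is the whole
of $\TrPic(A)$.
\end{thm}

\textbf{Proof.} Let $F\in\TrPic(A)$. By Theorem \ref{red}, after
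multiplying $F$ on the left by an element of $\cR$ we have
$F(A)\in\cC_1$. The complexes $T_i=F(P_i)$, $1\leq i\leq n$, are then
pairwise non-isomorphic members of the list in Lemma \ref{list}. Since
$\dim\End(T_i)=t+1>2$, none of them is an $E_{a,b}$. So each $T_i$ is a
projective module in degree $0$ or $-1$. The degree is the same for all
$i$, because $\Hom(P_a,P_b)\neq0$ for all $a,b$, while
$\Hom(T_i[1],T_j)=0$. Thus $F(A)$ is isomorphic to $A$ or to $A[1]$, and
$F\in\cR$ by (F1).\hfill$\Box$

\subsection{Multiplicity free case}

Let $t=1$. As in \cite{Zv}, let $Q_i$ be any standard autoequivalence
with
$$Q_i(P_i)\simeq P_i,\qquad
Q_i(P_j)\simeq(P_i\xrightarrow{\beta^{i-j}}P_j)\quad
\text{for }i-n<j<i,$$
where $P_i$ lies in degree $0$. Write $\tilde{\cR}$ for the subgroup
generated by $\cR$ and $Q_1,\dots,Q_n$.

\begin{thm}\label{free}
\emph{(Zvonareva, \cite{Zv})} For $t=1$ the subgroup $\tilde{\cR}$ is
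the whole of $\TrPic(A)$.
\end{thm}

\textbf{Proof.} The modules $P_c$ are now spherical, and the triangles
of Theorem~\ref{twist} give
\begin{equation}\label{Q}
\Phi_{P_c}(A)\simeq P_c[1]\oplus\bigoplus_{c-n<a<c}E_{a,c},\qquad
\Phi_{P_c}^{-1}(A)[1]\simeq P_c\oplus\bigoplus_{c<b<c+n}E_{c,b}.
\end{equation}
The first complex is $Q_c(A)[1]$, so $\Phi_{P_c}\in\tilde{\cR}$ by (F1).

Let $F\in\TrPic(A)$. As before we may assume that the $T_i=F(P_i)$
belong to the list in Lemma \ref{list}. Take orthonormal vectors
$\varepsilon_p$ indexed by $p\in\mathbb{Z}/n\mathbb{Z}\cup\{\infty\}$,
and identify the class of $P_a$ in the Grothendieck group of perfect
complexes with $\varepsilon_a-\varepsilon_\infty$. Since
$\dim\Hom(P_a,P_b)$ is $2$ for $a\equiv b$ and $1$ otherwise, the Euler
form becomes the scalar product. The complexes $P_a$, $P_a[1]$ and
$E_{a,b}$ have the classes $\varepsilon_a-\varepsilon_\infty$,
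$\varepsilon_\infty-\varepsilon_a$ and $\varepsilon_a-\varepsilon_b$. In
particular a member of the list is determined by its class.

Write $[T_i]=\varepsilon_{p_i}-\varepsilon_{q_i}$. For $i\neq j$ the
scalar product of $[T_i]$ and $[T_j]$ is $1$, so $p_i=p_j$ or $q_i=q_j$.
It follows that all the $p_i$ coincide or all the $q_i$ coincide.
Indeed, if $p_j\neq p_h$, then $q_j=q_h$, and every $p_i$ differs from
$p_j$ or from $p_h$, so that $q_i=q_j$. As the $n$ classes are distinct,
the other index runs over all $n$ remaining values.

If the common index is $\infty$, then $F(A)$ is $A$ or $A[1]$. If it is
$c\neq\infty$, then $F(A)$ is one of the complexes \eqref{Q}. In each
case $F\in\tilde{\cR}$ by (F1).\hfill$\Box$

\begin{rem}
For every $t$, Theorem \ref{red} and Lemma \ref{list} show that the
$\cR$-orbit of any tilting complex contains a two-term complex, whatever
its endomorphism algebra is. One degree would not be enough, since a
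basic tilting complex with cohomology in one degree is a shift of $A$.
\end{rem}

\end{document}
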